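\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\PB}{\mathcal P_B}
\newcommand{\p}{\mathrm p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The Image of the Center for Quantum Symmetric Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letzter proved that the Harish-Chandra map of an irreducible quantum
symmetric pair carries the center onto the dotted invariants of the
restricted Weyl group exactly when the pair is not of type EIII, EIV,
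EVII, or EIX, and that the centralizer of the coideal subalgebra then has
the same image as the center. We give a short proof of the whole theorem.
Radial components and zonal spherical functions are replaced by a lemma
on two commuting elements of a graded domain, the combinatorics for the
classical types by Newton's identities, and the appeal to Helgason's
theorem by two explicit pairs of weights.
\end{abstract}

\section*{Introduction}

By a theorem of Harish-Chandra [HC], the invariant differential operators
on a Riemannian symmetric space are described by the polynomial invariants
of its restricted Weyl group. Helgason [He2] showed that on an irreducible
space all these operators come from the center of the enveloping algebra,
apart from four exceptional types. This paper concerns the quantum
counterpart of these results, which is due to Letzter [L4].

Let $\g,\g^\theta$ be an irreducible symmetric pair, with restricted root
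system $\Sigma$ and restricted Weyl group $W_\Theta$. Let $\check U$ be the
simply connected quantized enveloping algebra of $\g$, and let $B$ be one
of Letzter's coideal analogs of $U(\g^\theta)$. The invariants
$\check U^B$ of the right adjoint action of $B$ contain the center
$Z(\check U)$. A quantum Iwasawa decomposition gives a projection $\PB$
from $\check U$ to a Laurent polynomial ring. The group $W_\Theta$ has a
dotted action on the subring $\C[\A]$ whose exponents lie in twice the
weight lattice of $\Sigma$. Definitions are given in Sections 1 and 2.

\medskip\noindent
{\bf Theorem:} {\it (Letzter [L4]; see Theorem 5.3) The equality
$\PB(Z(\check U))=\C[\A]^{W_\Theta.}$ holds if and only if $\g,\g^\theta$
is not of type EIII, EIV, EVII, or EIX. Whenever it holds,
$\PB(\check U^B)=\PB(Z(\check U))$.}
\medskip

The paper [L4] and its sequel [L5] were later combined in the memoir [L6],
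and recent work such as [S, Lemma 3.5] quotes the description of
$\PB(\check U^B)$ from there. We know of no other proof of the theorem.
Our comparisons refer to the text of [L4]. We keep its plan of comparing
leading terms, and replace each of its three substantial steps.

The first step shows that leading exponents in $\PB(\check U^B)$ lie in a
single Weyl chamber. In [L4] this rests on the Weyl group invariance of
zonal spherical functions [L2], and on the radial components and graded
spherical functions of [L3]. We use none of these. Instead we map
$\check U^B$ homomorphically to the $AN$ factor of the Iwasawa
decomposition. In a rank one quotient of that factor, an exponent on the
wrong side of a wall is incompatible with commuting with the image of one
central element (Lemma 4.1). The argument is the same for all types. It
does not use complete reducibility, so the parameters of $B$ need not be
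real.

The second step shows that the center is large enough. For the types AII,
CII, and DIII, this takes up Section 6 of [L4], which works with the
central elements attached to the fundamental weights. We use the multiples
of the first fundamental weight. Their orbit sums restrict to power sums,
and these generate the invariants.

The third step excludes the four exceptional types. In [L4] this is done by
specializing at $q=1$ and quoting [He2]. We write down two points that the
invariants separate and the center does not.

Several ideas are borrowed. Viewing invariant operators on $G/K$ as
operators on $AN$ is classical. Weighted leading forms of commuting
elements were used by Dixmier [D] in the Weyl algebra. Symmetric functions
are the usual tool for the classical types in the undeformed restriction
problem [He1]. The weights in Theorem 5.2 apply equally to the undeformed
problem, discussed in [He2] and [O], and we claim no priority for them
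there. Lemmas 1.1, 2.1, 2.4, and 3.1 are essentially statements of Letzter,
and we prove them here. No result of [L3]--[L6] is assumed.

Section 1 fixes notation and lists the published facts that we use.
Section 2 constructs $\PB$, and Section 3 evaluates it on the center.
Section 4 treats the leading exponents of $\PB(\check U^B)$. The theorem is
proved in Section 5.

\section{Background and Notation}

Let $\C$ be an algebraic closure of ${\bf C}(q)$, with compatible powers
$q^r$ chosen for $r\in{\bf Q}$. Let $\Delta$ be the root system of $\g$ and
$V$ its rational span, with invariant inner product $(\ ,\ )$. Put
$\alpha^\vee=2\alpha/(\alpha,\alpha)$. The simple roots
$\pi=\{\alpha_1,\dots,\alpha_n\}$, the fundamental weights $\omega_i$, and
the coordinates $\varepsilon_i$ are those of [H]. Write $W$ for the Weyl
group and $\rho=\sum_i\omega_i$. The symbols $P$, $P^+$, $Q$, $Q^+$ denote
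the weight lattice, the dominant weights, the root lattice, and the sums of
positive roots.

Let $\theta$ be maximally split with respect to these choices
[L1, Section 7], and let $\Theta$ be the induced involution of $V$. Write
$V_\pm$ for its $\pm1$ eigenspaces, and $\tilde\mu=(\mu-\Theta\mu)/2$ for
the orthogonal projection onto $V_-$. Then $\Sigma$ is the set of nonzero
$\tilde\alpha$ with $\alpha\in\Delta$, and $P(\Sigma)\subset V_-$.
Call $i$ {\it black} if $\Theta\alpha_i=\alpha_i$ and {\it white}
otherwise. The black simple roots are a base of
$\Delta_\bullet=\Delta\cap V_+$. Let $w_\bullet$ be the longest element of
the Weyl group of $\Delta_\bullet$, and $\rho_\bullet$ the half sum of its
positive roots. Besides the list of Satake diagrams, we use the following
standard facts ([A]; see also [V, Lemme 2.3] for (R2) and [He2, p.~791] for
(R3)).

\begin{enumerate}
\item[(R1)] $\Theta=-w_\bullet\p$ for a diagram automorphism $\p$ with
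$\p^2=1$ that preserves the colors, and $\rho-\tilde\rho=\rho_\bullet$. The
simple roots of $\Sigma$ are the $\tilde\alpha_i=\tilde\alpha_{\p(i)}$, one
for each white orbit of $\p$.
\item[(R2)] For $\alpha\in\Delta\setminus\Delta_\bullet$, the integer
$(\Theta\alpha,\alpha^\vee)$ is $-2$, $0$, or $1$, and
$2\tilde\alpha\in\Sigma$ exactly in the last case.
\item[(R3)] Each element of $W_\Theta$ is the restriction of an element of
$W$ that preserves $V_-$.
\end{enumerate}

For white $i$, let $\beta_i$ be the largest multiple of $\tilde\alpha_i$ in
$\Sigma$. The fundamental weights $\eta_i=\eta_{\p(i)}$ of $\Sigma$ form
the basis dual to the $\beta_i^\vee$. In the three cases of (R2), the ratio
$(\tilde\alpha,\tilde\alpha)/(\alpha,\alpha)$ is $1$, $1/2$, $1/4$. Hence
\begin{equation}\label{coroot}
\beta_i^\vee=
\begin{cases}
\alpha_i^\vee&\text{if }\Theta\alpha_i=-\alpha_i,\\
\alpha_i^\vee-\Theta\alpha_i^\vee
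=\alpha_i^\vee+w_\bullet\alpha_{\p(i)}^\vee&\text{otherwise.}
\end{cases}
\end{equation}
Let $\mathcal S$ be the set of $\alpha_i\in\pi\cap V_-$ such that
$(\alpha_i,\alpha_j^\vee)$ is even for all $\alpha_j\in\pi\cap V_-$.

\begin{lemma}
We have $\widetilde{P(\pi)}\subseteq P(\Sigma)$ and
$\mathcal S\subset 2P(\Sigma)$. If $i$ is white and either
$\Theta\alpha_i=-\alpha_i$ or $\p(i)\ne i$, then $\tilde\omega_i=\eta_i$.
\end{lemma}

\begin{proof}
The number $(\tilde\omega_i,\beta_j^\vee)=(\omega_i,\beta_j^\vee)$ is the
coefficient of $\alpha_i^\vee$ in $\beta_j^\vee$. Since $w_\bullet$ changes
only the black coefficients, \eqref{coroot} gives the first and last
assertions. For $\alpha_i\in\mathcal S$, the number
$(\alpha_i,\beta_j^\vee)$ is even by definition if
$\Theta\alpha_j=-\alpha_j$, and equals $2(\alpha_i,\alpha_j^\vee)$
otherwise.
\end{proof}

Let $U=U_q(\g)$ be the Hopf algebra over $\C$ with generators
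$x_i,y_i,t_i^{\pm1}$, counit $\epsilon$, and antipode $\sigma$, as in
[Jo, 3.2.9]. Adjoin group-like elements $\tau(\mu)$, $\mu\in V$, with
$\tau(\mu+\nu)=\tau(\mu)\tau(\nu)$, $\tau(\alpha_i)=t_i$, and
$\tau(\mu)a=q^{(\mu,\gamma)}a\tau(\mu)$ for $a$ of weight $\gamma$. Call
the resulting algebra $\hat U$. Products of subsets will denote linear
spans, so that $\check U=U\tau(P(\pi))$. An element of weight $\gamma$ has
{\it restricted weight} $\tilde\gamma$. The $x_i$ and the $y_i$ generate
domains $U^+$ and $U^-$, and we put $\hat U^\pm=\tau(V)U^\pm$. We use the
triangular decomposition freely. The right adjoint action
$(\ad_r a)b=\sum\sigma(a_{(1)})ba_{(2)}$ satisfies
\begin{equation}\label{adr}
(\ad_r x_j)b=t_j^{-1}(bx_j-x_jb),\qquad
(\ad_r y_j)b=by_j-y_jt_jbt_j^{-1}.
\end{equation}
The left adjoint action is written $\ad$.

For $\mu\in V$, set
$$e^\mu=q^{2(\rho,\mu)}\tau(2\mu).$$
With $\A=\tau(2P(\Sigma))$, the ring $\C[\A]$ has basis $e^\lambda$,
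$\lambda\in P(\Sigma)$, and the dotted action of $W_\Theta$ is
$w.e^\lambda=e^{w\lambda}$. The invariant ring
$\Lambda=\C[\A]^{W_\Theta.}$ has basis
$m(\lambda)=\sum_{\nu\in W_\Theta\lambda}e^\nu$, $\lambda\in P^+(\Sigma)$.

Let $\M$ be the Hopf subalgebra generated by the $x_j,y_j,t_j^{\pm1}$ with
$j$ black, and put $\M^\pm=\M\cap U^\pm$. Let $N^+$ be the algebra
generated by the spaces $(\ad\M^+)x_i$ with $i$ white. We need three
published facts about quantized enveloping algebras.

\begin{enumerate}
\item[(U1)] Write $z\in Z(\check U)$ as $\mathcal P(z)\in\C[\tau(P(\pi))]$
plus an element of $\sum_{\gamma>0}U^-_{-\gamma}\tau(P(\pi))U^+_\gamma$.
Then $\mathcal P(Z(\check U))$ is the span of the orbit sums
$\sum_{\nu\in W\mu}e^\nu$, $\mu\in P^+(\pi)$ ([Jo, 7.1.17 and 7.1.25]).
\item[(U2)] The sum of the finite dimensional $\ad_r U$ submodules of
$\check U$ is $\bigoplus_{\mu\in P^+(\pi)}(\ad_r U)\tau(2\mu)$
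([JL], [Jo, Section 7.1]; apply $\sigma$ to pass from $\ad$ to $\ad_r$).
\item[(U3)] For white $i$, the space $(\ad\M^+)x_i$ is finite dimensional.
Multiplication $\M^+\otimes N^+\to U^+$ is bijective
([Ke], [L1, Section 6], [Ko, Lemma 3.5]).
\end{enumerate}

The algebra $B$ is generated by $\M$, by $T_\Theta=\tau(Q(\pi)\cap V_+)$,
and by
\begin{equation}\label{gen}
B_i=y_it_i+X_i+s_it_i,\qquad X_i=d_i\tilde\theta(y_i)t_i\qquad(i\text{ white}).
\end{equation}
Here $\tilde\theta(y_i)$ is a highest weight vector, normalized as in
[L2, Section 2], of the finite dimensional simple module
$(\ad_r\M)(t_{\p(i)}^{-1}x_{\p(i)})$. Its weight is $-\Theta\alpha_i$.
The parameters satisfy $d_i\in\C^\times$ and $s_i\in\C$, with $s_i=0$
unless $\alpha_i\in\mathcal S$, and $d_i=1$ unless $i<\p(i)$ and
$(\alpha_i,\Theta\alpha_i)\ne0$. Let $\mathcal B$ consist of these algebras
and their images under the Hopf automorphisms that fix the $t_i$. It
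contains the family considered in [L4]. Such an automorphism only rescales
the $x_i$ and $y_i$, so every $B\in\mathcal B$ has generators of the form
\eqref{gen}, with $d_i\neq0$ and with $s_i=0$ outside $\mathcal S$. From
now on $B\in\mathcal B$ is fixed.

By \eqref{adr}, $X_i$ lies in $U^+\tau(V_+)$ and has restricted weight
$\tilde\alpha_i$. Since the module above is simple, there is
$y\in\M^-$, depending on $i$, with
\begin{equation}\label{lower}
(\ad_r y)\tilde\theta(y_i)=t_{\p(i)}^{-1}x_{\p(i)}.
\end{equation}
Put $B_j=y_jt_j$ for black $j$. For a word $J=(j_1,\dots,j_k)$, put
$Y_J=y_{j_1}t_{j_1}\cdots y_{j_k}t_{j_k}$ and $B_J=B_{j_1}\cdots B_{j_k}$.
Choose a set $\mathcal J$ of words such that the $Y_J$, $J\in\mathcal J$,
form a basis of the algebra generated by the $y_jt_j$. The only further
fact that we quote about $B$ is the following.

\begin{enumerate}
\item[(B)] $B$ is a left coideal of $U$, and
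$B=\bigoplus_{J\in\mathcal J}B_J\M^+T_\Theta$
([L1, Section 7], [L2, Sections 2 and 7]; in right coideal form,
[Ko, Propositions 5.2 and 6.2]).
\end{enumerate}

Let $\check U^B$ be the set of $u\in\check U$ with
$(\ad_r b)u=\epsilon(b)u$ for all $b\in B$. This is the centralizer of $B$.
Indeed, the coideal property shows that an element commuting with $B$ is
invariant, and the converse follows from
$ub=\sum b_{(1)}(\ad_r b_{(2)})u$.

\section{The Harish-Chandra Map}

We factor $\PB$ through a projection onto the algebra
$$D=\tau(V_-)N^+.$$
This algebra is a domain, being a skew group algebra of a torsion-free
abelian group over the domain $N^+$. It is graded by restricted weight:
$D=\bigoplus_{\gamma\in Q^+(\Sigma)}D_\gamma$, where $D_0$ has basis
$e^\lambda$, $\lambda\in V_-$.

Fix an injective ${\bf Q}$-linear map $\hgt:V_-\to{\bf R}$ that is positive
on the simple roots of $\Sigma$, and call it the {\it height}. The
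{\it leading exponent} of a nonzero $f=\sum f_\lambda e^\lambda\in D_0$ is
the $\lambda$ of greatest height with $f_\lambda\ne0$. Leading exponents
add under multiplication.

The generators of $B$ are eigenvectors for conjugation by $\tau(V_+)$, so
$\hat B=B\tau(V_+)$ is an algebra. The first assertion below is the quantum
Iwasawa decomposition.

\begin{lemma}
Multiplication $\hat B\otimes D\to\hat U$ is bijective. Moreover,
$\hat U=\hat B\hat U^-$.
\end{lemma}

\begin{proof}
The $Y_J$, $J\in\mathcal J$, form a basis of $\hat U$ as a right
$\hat U^+$ module. Since $B_J-Y_J$ involves only shorter words, the $B_J$
also form a basis. By (U3),
\begin{equation}\label{borel}
\hat U^+\cong\M^+\tau(V_+)\otimes D,
\end{equation}
and the first assertion follows from (B).

We claim that $\hat B$ contains an element $C_j\in x_j+\hat U^-$ for each
$j$. For black $j$ take $x_j$. For white $j=\p(i)$, start from
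$$B_i\tau(\tilde\alpha_i-\alpha_i)\in
\hat B\cap\bigl(d_i\tilde\theta(y_i)\tau(\tilde\alpha_i)+\hat U^-\bigr)$$
and apply the operator $\ad_r y$ of \eqref{lower}. This operator preserves
$\hat B$ and $\hat U^-$, and $\tau(\tilde\alpha_i)$ commutes with $\M$. So
$\hat B$ meets $d_it_j^{-1}x_j\tau(\tilde\alpha_j)+\hat U^-$. Multiplying
by a scalar and by $\tau(\alpha_j-\tilde\alpha_j)\in\hat B$ gives $C_j$.

Now $x_{j_1}\cdots x_{j_k}-C_{j_1}\cdots C_{j_k}$ is a sum of shorter
monomials in the $x_j$ times elements of $\hat U^-$. Induction on $k$ gives
$\hat U=U^+\hat U^-=\hat B\hat U^-$.
\end{proof}

Let $I$ be the right ideal of $\hat U$ generated by
$\hat B\cap\ker\epsilon$. Then $\hat BI\subseteq I$, and Lemma 2.1 gives
$\hat U=I\oplus D$.

\begin{definition}
Let $\Phi:\hat U\to D$ be the projection with kernel $I$. The
Harish-Chandra map sends $u$ to the component $\PB(u)$ of $\Phi(u)$ in
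$D_0$.
\end{definition}

On $\check U$ this is the map of [L4, Definition 2.3], because the two
summands used there lie in $I+\sum_{\gamma\ne0}D_\gamma$ and in $D_0$
respectively. The map $\Phi$ is right $D$-linear. By \eqref{borel}, its
restriction to $\hat U^+$ preserves restricted weights.

\begin{lemma}
The restrictions of $\Phi$ and $\PB$ to $\check U^B$ are algebra
homomorphisms.
\end{lemma}

\begin{proof}
Let $u,v\in\check U^B$. Since $u$ commutes with $T_\Theta$, its weights lie
in $V_-$. So $u$ commutes with $\hat B$, and $uI\subseteq I$. Hence
$uv\equiv u\Phi(v)\equiv\Phi(u)\Phi(v)$ modulo $I$. The projection
$D\to D_0$ is also multiplicative.
\end{proof}

The next proof has two parts. The first recovers Letzter's local finiteness
of $\check U^B$. The second is a parity argument; a similar grading is used
for type FII in [Ha, Section 6].

\begin{lemma}
$\PB(\check U^B)\subseteq\C[\A]$.
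\end{lemma}

\begin{proof}
Let $u\in\check U^B$, and let $E$ be the span of its weight components. As
$(\ad_r\hat B)u=\C u$, Lemma 2.1 gives
$$(\ad_r\hat U)u=(\ad_r N^+)E=(\ad_r U^-)E.$$
The last expression shows that the restricted weights of this module have
heights bounded above. By (U3), the part of $N^+$ below any given height is
finite dimensional. So the module is finite dimensional, and by (U2), $u$
lies in the sum of the $(\ad_r U)\tau(2\mu)$, $\mu\in P^+(\pi)$.

Grade $\hat U$ by the group $V_-/2P(\Sigma)$, with
$$\deg x_j=\tilde\alpha_j,\qquad\deg y_j=0,\qquad\deg\tau(\mu)=\tilde\mu.$$
The defining relations are homogeneous, because $t_j$ and $t_j^{-1}$ have
the same degree. By \eqref{adr}, $\ad_r U$ preserves degrees. By Lemma 1.1,
$\tau(2\mu)$ has degree zero for $\mu\in P(\pi)$. Thus $u$ has degree zero.

The right ideal $I$ is generated by elements of $\M\tau(V_+)$, which have
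degree zero, and by the elements $B_i-s_i$ with $i$ white. Each $B_i-s_i$
is homogeneous of degree $\tilde\alpha_i$, since $s_i\ne0$ forces
$\tilde\alpha_i\in2P(\Sigma)$ by Lemma 1.1. So $I$ is a graded subspace, as
is each $D_\gamma$. Therefore $\PB(u)$ lies in the degree zero part of
$D_0$, which is $\C[\A]$.
\end{proof}

\section{Restriction of orbit sums}

Put $R=\PB(Z(\check U))$, which is an algebra by Lemma 2.3. In this section
we describe $R$ in terms of the root system alone. For $\mu\in P^+(\pi)$,
set
$$F_\mu=\sum_{\nu\in W\mu}q^{2(\rho_\bullet,\nu)}e^{\tilde\nu}.$$
A nonempty sum of powers of $q$ is nonzero, so each $\tilde\nu$ with
$\nu\in W\mu$ occurs in $F_\mu$ with a nonzero coefficient. Since
$\mu-\nu\in Q^+(\pi)$, the leading exponent of $F_\mu$ is $\tilde\mu$.

\begin{lemma}
The algebra $R$ is spanned by the $F_\mu$, and $R\subseteq\Lambda$.
\end{lemma}

\begin{proof}
The map $\PB$ kills $U^-_{-\gamma}\tau(V)U^+_\gamma$ for every $\gamma>0$.
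Indeed, if $\tilde\gamma=0$, then $U^-_{-\gamma}\subset\M\cap\ker\epsilon
\subset I$. If $\tilde\gamma\ne0$, then
$U^+_\gamma\subset\M^+D_{\tilde\gamma}$, and
$\Phi(\hat UD_{\tilde\gamma})\subseteq DD_{\tilde\gamma}$ has no component
in $D_0$. Thus $\PB(z)=\PB(\mathcal P(z))$ for central $z$. Moreover,
$$\PB(e^\nu)=q^{2(\rho,\nu)}\tau(2\tilde\nu)
=q^{2(\rho_\bullet,\nu)}e^{\tilde\nu}.$$
The first assertion now follows from (U1).

Lemma 1.1 gives $F_\mu\in\C[\A]$. By (R3), an element of $W_\Theta$ is
induced by some $w\in W$ that preserves $V_-$, and hence preserves $V_+$
and $\Delta_\bullet$. The Weyl group of $\Delta_\bullet$ acts trivially on
$V_-$, so we may adjust $w$ to fix $\rho_\bullet$. The substitution
$\nu\mapsto w\nu$ then shows that $F_\mu$ is invariant.
\end{proof}

\begin{lemma}
Let $R'\subseteq R''$ be subspaces of $D_0$. If the set of leading
exponents of $R'$ contains $P^+(\Sigma)$, and that of $R''$ is contained in
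$P^+(\Sigma)$, then $R'=R''$.
\end{lemma}

\begin{proof}
The leading term of a nonzero element of $R''$ can be cancelled by an
element of $R'$. Repeating this ends in zero, since only finitely many
elements of $P^+(\Sigma)$ lie below a given height.
\end{proof}

\section{Commuting elements and leading exponents}

Here we show that the leading exponents of $\PB(\check U^B)$ are dominant,
one simple root at a time. Fix a white index $i$, and put
$$\alpha=\tilde\alpha_i,\qquad D'=\bigoplus_{k\ge0}D_{k\alpha}.$$
The subalgebra $D'$ of $D$ is a domain. Since $\alpha$ is simple, the
remaining $D_\gamma$ span an ideal of $D$. So the projection $D\to D'$ is
an algebra homomorphism. Let $\Phi'$ be its composite with $\Phi$. For
$v\in D'$, write $v_k$ for the component in $D_{k\alpha}$. Then
$\Phi'(u)_0=\PB(u)$, and
\begin{equation}\label{comm}
e^\lambda v_k=q^{2k(\lambda,\alpha)}v_ke^\lambda\qquad(\lambda\in V_-).
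\end{equation}

\begin{lemma}
Let $a,b\in D'$ commute. Suppose that $a_0$ and $b_0$ are nonzero, with
leading exponents $\mu$ and $\lambda$. If $a\ne a_0$ and $(\mu,\alpha)>0$,
then $(\lambda,\alpha)\ge0$.
\end{lemma}

\begin{proof}
Put $N_k=N^+\cap D_{k\alpha}$, so that $D'=\bigoplus_{\nu,k}e^\nu N_k$. Let
$c$ be the minimum of $(\hgt\mu-\hgt\nu)/k$ over the pairs $(\nu,k)$ with
$k>0$ at which $a$ has a nonzero component. Such pairs exist because
$a\ne a_0$. Grade the algebra $D'$ by ${\bf R}$, giving $e^\nu N_k$ the
degree $\hgt\nu+ck$. Let $\bar a$ and $\bar b$ be the components of $a$ and
$b$ of top degree. They commute. By the choice of $c$,
$$\bar a_0\in\C^\times e^\mu\qquad\text{and}\qquad\bar a\ne\bar a_0.$$

We claim that
\begin{equation}\label{inj}
v\in D',\quad v\ne0,\quad v\bar a=\bar av
\quad\Longrightarrow\quad v_0\ne0.
\end{equation}
Indeed, let $k$ be least with $v_k\ne0$. Comparing components in
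$D_{k\alpha}$ shows that $v_k$ commutes with $e^\mu$. By \eqref{comm} this
forces $k=0$.

In particular $\bar b_0\ne0$. So $\bar b_0$ is the leading term of $b_0$,
and lies in $\C^\times e^\lambda$. Suppose that $(\lambda,\alpha)<0$.
Choose positive integers $r,s$ with $(r\mu+s\lambda,\alpha)=0$, and put
$v=\bar a^{\,r}\bar b^{\,s}$. Then $v_0\in\C^\times e^{r\mu+s\lambda}$ is
central in $D'$ by \eqref{comm}. Thus $v-v_0$ commutes with $\bar a$, and
\eqref{inj} gives $v=v_0$. However, in the domain $D'$ the largest index
$k$ of a nonzero component is additive on products, and it is positive for
$\bar a$. This is a contradiction.
\end{proof}

By Lemma 3.1 there is a central element $z$ with $\PB(z)=F_\rho$. The
leading exponent $\tilde\rho$ of $F_\rho$ satisfies
$(\tilde\rho,\alpha)=(\rho,\alpha_i-\Theta\alpha_i)/2>0$. To take
$a=\Phi'(z)$ in Lemma 4.1, we need one more fact.

\begin{lemma}
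$\Phi'(z)\ne F_\rho$.
\end{lemma}

\begin{proof}
Suppose that $\Phi'(z)=F_\rho=\sum_\lambda f_\lambda e^\lambda$. Then
$\Phi(z)=F_\rho+g$, where the restricted weights of $g$ lie outside
${\bf Z}\alpha$. Put
$$b=B_i-s_i=y_it_i+X_i+s_i(t_i-1)\in B\cap\ker\epsilon.$$
Since $zb=bz\in I$ and $z-\Phi(z)\in I$, we have
$\Phi(F_\rho b)+\Phi(gb)=0$. We compute the component of this equation in
$D_\alpha$.

Let $v=e^\lambda n$, where $n\in N^+$ has weight $\gamma$, and put
$c=q^{-(2\lambda+\gamma,\alpha_i)}$. Then $vy_it_i-c\,y_it_iv\in\hat U^+$.
So $vb-cbv$ lies in $\hat U^+$, and its restricted weights lie in
$\tilde\gamma+{\bf Z}\alpha$. The restricted weights of
$\Phi(vb)=\Phi(vb-cbv)$ therefore lie in the same coset. It follows that
$\Phi(gb)$ has no component in $D_\alpha$. For $v=e^\lambda$ we have
$c=q^{-2(\lambda,\alpha)}$ and
$$vb-cbv=(c^{-1}-c)X_ie^\lambda+(1-c)s_i(t_i-1)e^\lambda.$$
The last term has weight zero. Hence the component in $D_\alpha$ reads
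$$\Phi(X_i)\sum_\lambda f_\lambda
\bigl(q^{2(\lambda,\alpha)}-q^{-2(\lambda,\alpha)}\bigr)e^\lambda=0.$$
The sum is nonzero because of the term $\lambda=\tilde\rho$. As $D$ is a
domain, $X_i\in I$, and so $\tilde\theta(y_i)\in I$. Now $I$ is stable
under $\ad_r\M$, because $\M I\M\subseteq I$. By \eqref{lower}, $I$
contains $t_{\p(i)}^{-1}x_{\p(i)}$, and hence contains $x_{\p(i)}$. This
contradicts $I\cap D=0$.
\end{proof}

\begin{theorem}
The leading exponent of every nonzero element of $\PB(\check U^B)$ lies in
$P^+(\Sigma)$.
\end{theorem}

\begin{proof}
Let $u\in\check U^B$, and let $\lambda$ be the leading exponent of
$\PB(u)\ne0$. By Lemma 2.3, $\Phi'(z)$ and $\Phi'(u)$ commute. Lemmas 4.1
and 4.2 give $(\lambda,\tilde\alpha_i)\ge0$, and the white index $i$ was
arbitrary. Lemma 2.4 gives $\lambda\in P(\Sigma)$.
\end{proof}

\section{The image of the center}

It remains to decide when the $F_\mu$ span $\Lambda$.

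\begin{theorem}
If $\g,\g^\theta$ is not of type EIII, EIV, EVII, or EIX, then
$R=\Lambda$.
\end{theorem}

\begin{proof}
{\it Types AII, CII, and DIII.} Here $\Theta$ interchanges
$\varepsilon_{2j-1}$ and $-\varepsilon_{2j}$ for $1\le j\le t$, say, and
fixes any remaining coordinates. Put
$\delta_j=\tilde\varepsilon_{2j-1}=\tilde\varepsilon_{2j}$. In type AII,
$\Sigma$ consists of the $\delta_j-\delta_l$ with $j\ne l$, and
$\sum_j\delta_j=0$. In the other two types, $\Sigma$ is of type $C_t$ or
$BC_t$, with longest roots $\pm2\delta_j$. In all three,
$P(\Sigma)=\sum_j{\bf Z}\delta_j$. Thus $\Lambda$ consists of the symmetric
polynomials in $\zeta_1,\dots,\zeta_t$, where $\zeta_j=e^{\delta_j}$ in
type AII and $\zeta_j=e^{\delta_j}+e^{-\delta_j}$ otherwise.

For $k\ge1$, the $W$ orbit of $k\omega_1=k\varepsilon_1$ restricts into
$W_\Theta(k\delta_1)\cup\{0\}$. So $F_{k\omega_1}$ is a nonzero multiple of
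$m(k\delta_1)$ plus a constant, and $m(k\delta_1)\in R$. Each power sum of
the $\zeta_j$ is a linear combination of these elements and $1$. By
Newton's identities, $R=\Lambda$.

\smallskip
{\it Type FII.} Here $V_-={\bf Q}\varepsilon_1$. With
$\delta=\varepsilon_1/2$, we have $\Sigma=\{\pm\delta,\pm2\delta\}$,
$P(\Sigma)={\bf Z}\delta$, and $\Lambda=\C[m(\delta)]$. The orbit
$W\omega_1$ is the set of long roots $\pm\varepsilon_j\pm\varepsilon_l$. It
restricts onto $\{0,\pm2\delta\}$, so $m(2\delta)\in R$. The orbit
$W\omega_4$ is the set of short roots. It restricts onto
$\{0,\pm\delta,\pm2\delta\}$, so $m(\delta)\in R$ as well.

\smallskip
{\it The remaining types.} The leading exponents of $\Lambda$ lie in
$P^+(\Sigma)$, and those of $R$ form a monoid containing the
$\tilde\omega_j$. By Lemma 3.2, it suffices to find each $\eta_i$ among the
$\tilde\omega_j$. Lemma 1.1 does this unless $\p(i)=i$ and $i$ is adjacent
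to a black node. Among the remaining Satake diagrams [A], such nodes occur
only in the following cases.
\begin{enumerate}
\item[(i)] Types BI, BII, DI, DII with black nodes $t+1,\dots,n$, and
$i=t$. Then $V_-$ is spanned by $\varepsilon_1,\dots,\varepsilon_t$, the
system $\Sigma$ is of type $B_t$, and
$\tilde\omega_n=(\varepsilon_1+\dots+\varepsilon_t)/2=\eta_t$.
\item[(ii)] Type EVI, with black nodes $2,5,7$, and $i=4$ or $6$. By
\eqref{coroot}, $\beta_1^\vee=\alpha_1^\vee$, $\beta_3^\vee=\alpha_3^\vee$,
$\beta_4^\vee=\alpha_2^\vee+2\alpha_4^\vee+\alpha_5^\vee$, and
$\beta_6^\vee=\alpha_5^\vee+2\alpha_6^\vee+\alpha_7^\vee$. So
$\tilde\omega_2=\eta_4$ and $\tilde\omega_7=\eta_6$.
\end{enumerate}
This covers all the types under consideration.
\end{proof}

Type FII does need its own argument, although [L4, Theorem 3.6] counts it
among the pairs with $\widetilde{P^+(\pi)}=P^+(\Sigma)$. Its fundamental
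weights restrict to $2\delta$, $4\delta$, $3\delta$, $2\delta$, and none of
these is $\delta$.

\begin{theorem}
If $\g,\g^\theta$ is of type EIII, EIV, EVII, or EIX, then $R\ne\Lambda$.
\end{theorem}

\begin{proof}
For $\xi\in\rho+V_-$, let $\chi_\xi$ be the character
$e^\lambda\mapsto q^{2(\tilde\xi,\lambda)}$ of $\C[\A]$. Since
$\xi=\rho_\bullet+\tilde\xi$, we have
$$\chi_\xi(F_\mu)=\sum_{\nu\in W\mu}q^{2(\xi,\nu)}.$$
So the restriction of $\chi_\xi$ to $R$ depends only on the orbit $W\xi$.
On the other hand, $\chi_\xi$ determines $\tilde\xi$, and the invariants of
a finite group separate its orbits. So the restriction of $\chi_\xi$ to
$\Lambda$ determines $W_\Theta\tilde\xi$. It therefore suffices to find
$W$-conjugate weights $\xi,\xi'\in\rho+V_-$ whose restrictions are distinct
and dominant for $\Sigma$. Write $r_j$ for the reflection in $\alpha_j$. By
(R1), $\omega_i+\omega_{\p(i)}\in V_-$ for white $i$.

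\smallskip
{\it Type EIII.} The black nodes are $3,4,5$, and $\p$ interchanges $1$ and
$6$. Take
$$\xi=\rho-3\omega_2,\qquad\xi'=\rho-2\omega_1-2\omega_6.$$
These are conjugate, since
$$r_4r_2\xi=\xi+2\alpha_2+\alpha_4=\rho-\omega_3-\omega_5
=\xi'+\alpha_1+\alpha_6=r_1r_6\xi'.$$
By \eqref{coroot},
$$\beta_1^\vee=\alpha_1^\vee+\alpha_3^\vee+\alpha_4^\vee+\alpha_5^\vee
+\alpha_6^\vee,\qquad
\beta_2^\vee=2\alpha_2^\vee+\alpha_3^\vee+2\alpha_4^\vee+\alpha_5^\vee.$$
On these coroots, $\xi$ takes the values $(5,0)$ and $\xi'$ the values
$(1,6)$.

\smallskip
{\it Types EIV, EVII, and EIX.} Here $\g$ is of type $E_6$, $E_7$, $E_8$
respectively, the black nodes are $2,3,4,5$, and $\p$ is trivial. Terms and
entries whose index exceeds the rank are to be omitted. Take
$$\xi=\rho-3\omega_1,\qquad\xi'=\rho-3\omega_6+2\omega_7.$$
These are conjugate, since
$$r_3r_1\xi=\xi+2\alpha_1+\alpha_3=\rho-\omega_4
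=\xi'+2\alpha_6+\alpha_5=r_5r_6\xi'.$$
By \eqref{coroot}, $\beta_7^\vee=\alpha_7^\vee$,
$\beta_8^\vee=\alpha_8^\vee$, and
\begin{align*}
\beta_1^\vee&=2\alpha_1^\vee+\alpha_2^\vee+2\alpha_3^\vee+2\alpha_4^\vee
+\alpha_5^\vee,\\
\beta_6^\vee&=\alpha_2^\vee+\alpha_3^\vee+2\alpha_4^\vee+2\alpha_5^\vee
+2\alpha_6^\vee.
\end{align*}
On $(\beta_1^\vee,\beta_6^\vee,\beta_7^\vee,\beta_8^\vee)$, the weight
$\xi$ takes the values $(2,8,1,1)$ and $\xi'$ the values $(8,2,3,1)$.

In each case the two lists of values are different and nonnegative, as
required.
\end{proof}

\begin{theorem}
Let $\g,\g^\theta$ be an irreducible symmetric pair and let
$B\in\mathcal B$. Then $\PB(Z(\check U))=\C[\A]^{W_\Theta.}$ if and only if
the pair is not of type EIII, EIV, EVII, or EIX. When this equality holds,
$\PB(\check U^B)=\PB(Z(\check U))$.
\end{theorem}

\begin{proof}
The first assertion combines Theorems 5.1 and 5.2. If $R=\Lambda$, then
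each $\lambda\in P^+(\Sigma)$ is the leading exponent of $m(\lambda)\in R$.
By Theorem 4.3, Lemma 3.2 applies to the inclusion
$R\subseteq\PB(\check U^B)$, which is therefore an equality.
\end{proof}

\section{Appendix: Index of notation}

\begin{tabbing}
Section 1:\quad\=$V_\pm$, $\tilde\mu$, $\p$, $w_\bullet$, $\rho_\bullet$,
$\beta_i$, $\eta_i$, $\mathcal S$, $\hat U$, $\hat U^\pm$, $e^\mu$, $\A$,
$\Lambda$, $m(\lambda)$,\\
\>$\M$, $N^+$, $B_i$, $X_i$, $\mathcal B$, $\check U^B$\\
Section 2:\>$D$, $D_\gamma$, $\hgt$, leading exponent, $\hat B$, $I$,
$\Phi$, $\PB$\\
Section 3:\>$R$, $F_\mu$\\
Section 4:\>$D'$, $\Phi'$, $v_k$
\end{tabbing}

\bigskip
\centerline{REFERENCES}

\medskip\noindent[A] S. Araki, On root systems and an infinitesimal
classification of irreducible symmetric spaces, {\it J. Math. Osaka City
Univ.} {\bf 13} (1962), 1--34.

\medskip\noindent[D] J. Dixmier, Sur les alg\`ebres de Weyl, {\it Bull.
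Soc. Math. France} {\bf 96} (1968), 209--242.

\medskip\noindent[H] J. E. Humphreys, {\it Introduction to Lie Algebras and
Representation Theory}, Springer, New York (1972).

\medskip\noindent[Ha] S. Han, Spherical functions of the quantum symmetric
pair of type FII, arXiv:2611.19024.

\medskip\noindent[HC] Harish-Chandra, Spherical functions on a semisimple
Lie group, I, {\it Amer. J. Math.} {\bf 80} (1958), 241--310.

\medskip\noindent[He1] S. Helgason, Fundamental solutions of invariant
differential operators on symmetric spaces, {\it Amer. J. Math.} {\bf 86}
(1964), 565--601.

\medskip\noindent[He2] S. Helgason, Some results on invariant differential
operators on symmetric spaces, {\it Amer. J. Math.} {\bf 114} (1992),
789--811.

\medskip\noindent[JL] A. Joseph and G. Letzter, Separation of variables for
quantized enveloping algebras, {\it Amer. J. Math.} {\bf 116} (1994),
127--177.

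\medskip\noindent[Jo] A. Joseph, {\it Quantum Groups and Their Primitive
Ideals}, Springer (1995).

\medskip\noindent[Ke] M. S. K\'eb\'e, $\mathcal O$-alg\`ebres quantiques,
{\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 322} (1996), 1--4.

\medskip\noindent[Ko] S. Kolb, Quantum symmetric Kac--Moody pairs, {\it
Adv. Math.} {\bf 267} (2014), 395--469.

\medskip\noindent[L1] G. Letzter, Coideal subalgebras and quantum symmetric
pairs, in {\it New Directions in Hopf Algebras}, MSRI Publ. {\bf 43},
Cambridge University Press (2002), 117--166.

\medskip\noindent[L2] G. Letzter, Quantum symmetric pairs and their zonal
spherical functions, {\it Transform. Groups} {\bf 8} (2003), 261--292.

\medskip\noindent[L3] G. Letzter, Quantum zonal spherical functions and
Macdonald polynomials, {\it Adv. Math.} {\bf 189} (2004), 88--147.

\medskip\noindent[L4] G. Letzter, Invariant differential operators for
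quantum symmetric spaces, I, arXiv:math/0406193.

\medskip\noindent[L5] G. Letzter, Invariant differential operators for
quantum symmetric spaces, II, arXiv:math/0406194.

\medskip\noindent[L6] G. Letzter, Invariant differential operators for
quantum symmetric spaces, {\it Mem. Amer. Math. Soc.} {\bf 193} (2008),
no.~903.

\medskip\noindent[O] H. Ochiai, Invariant differential operators on
semisimple symmetric spaces and the center of the universal enveloping
algebra (in Japanese), {\it RIMS K\^oky\^uroku} {\bf 1346} (2003), 80--90.

\medskip\noindent[S] P. Schl\"osser, Zonal spherical functions of quantum
symmetric pairs, arXiv:2606.27901.

\medskip\noindent[V] T. Vust, Plongements d'espaces sym\'etriques
alg\'ebriques: une classification, {\it Ann. Scuola Norm. Sup. Pisa Cl.
Sci. (4)} {\bf 17} (1990), 165--195.

\end{document}
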